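\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{\rm #1}}
\newcommand{\Cd}{C_{\text{diff}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\te}{\tilde\varepsilon}

\begin{document}

\title{A Theory of the Windward Edge of Barchan Dunes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Simulations including lateral shear stress show an edge along the middle of the windward side of large barchans. The law of this edge is derived from the nonlinear dune model. It is proved under explicit regularity assumptions, in the limit of weak deflection of the grains by gravity. The edge keeps its opening angle and relaxes to a Lorentzian curvature profile. For standard parameters its half-width grows downwind by about 9\,cm per meter. Without lateral shear stress so narrow an edge is impossible. Exact steady solutions with such an edge are constructed on a strip. The direct effect of diffusion falls off as the inverse square of the dune size.
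}

\maketitle

\section{Introduction}
\label{sec:intro}

The shape of a barchan is a sensitive test of any theory of wind-blown sand \cite{Bagnold,Morocco}. Continuum models reproduce its main features \cite{SKH,KSH,ACD,Duran}. Schw\"ammle and Herrmann \cite{SH} added the lateral shear stress to such a model and found an edge along the center of the windward side, which they also recognized on photographs of large dunes. They conjectured that the lateral stress causes the edge and that diffusion removes it only on small dunes. They gave neither its profile nor its width.

To my knowledge later work has not supplied them. Hersen \cite{Hersen} neglected wind deflection and reported an edge when the slope-driven flux was switched off and avalanches reached the windward side. Kroy, Fischer and Obermayer \cite{KFO} neglected deflection by wind and by slope, and obtained a parabolic cross section from a minimization postulate. Crest line models \cite{Guignier} do not resolve the windward surface. Both deflections enter linear stability analyses of a flat bed \cite{Chevrons,Gadal}, and their balance is a classical idea in the theory of river bends \cite{Engelund}. The new point here is that near an edge this balance closes into one solvable equation, without any linearization of the sand flux.

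After some definitions the model is recalled and an exact lateral balance is derived from it. Section~\ref{sec:scaling} gives the law of the edge and exact solutions which obey it. Section~\ref{sec:diff} treats diffusion, and Section~\ref{sec:unsteady} dunes which are not steady. The results concern the windward slope. I do not construct a complete barchan, and I do not prove that its upwind foot must emit an edge.

\section{Basics}
\label{sec:basics}

The wind blows along $x$, and the dune is mirror symmetric about the axis $y=0$. The {\em windward side} is the region where sand covers the ground, grains are moving, and neither avalanches nor flow separation occur. The lateral slope $p=\partial_y h$ is odd in $y$. A {\em crease} is a jump of $p$ on the axis. An {\em edge} is a change of $p$ from $+a$ to $-a$ over a distance much smaller than the dune.

The mechanism is as follows. Gravity drives grains away from an edge. To survive, the edge needs a lateral wind which brings them back. A ridge that is uniform along the wind does not deflect the air. A ridge that becomes blunter downwind makes the air converge on its crest. The edge therefore widens at just the rate at which the two deflections cancel.

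\section{The model}
\label{sec:model}

The equations are those of \cite{SH}. Densities and fluxes are divided by the density of the bed. The fields are periodic in a square box, as in a Fourier calculation of the wind.

\paragraph{The air shear stress:}
Let $h$ be the envelope of ground, dune and separation bubble. Then $\vec\tau=\tau_0(\vec e_x+\vec\tau')$ with \cite{Weng}
\begin{equation}
\label{eq:tau}
\hat\tau'_x=\frac{k_x^2}{|k|}(A_x+iB\sgn k_x)\,\hat h,\qquad
\hat\tau'_y=A\frac{k_xk_y}{|k|}\,\hat h .
\end{equation}
As in \cite{KSH}, a slowly varying logarithm has been absorbed in the constant $A_x>0$. Proposition~\ref{prop} and Theorem~\ref{thm:edge} do not use the formula for $\tau'_x$. The model without lateral shear stress has $A=0$; otherwise $A>0$.

\paragraph{The saltation flux:}
The flux is $\vec q=\rho\vec u$. The effective wind $\vec v=V(|\vec\tau|)\,\vec\tau/|\vec\tau|$ determines the grain velocity through
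\begin{equation}
\label{eq:u}
(\vec v-\vec u)|\vec v-\vec u|=u_s^2\,(\vec e_u+\beta\nabla h).
\end{equation}
Here $\vec e_u=\vec u/|\vec u|$ and $u_s^2=2gd\rho_{\text{quartz}}/(3\alpha C_d\rho_{\text{air}})$. For stresses at or above the threshold $\tau_t$, the function $V$ is analytic, increasing and larger than $u_s$. In \cite{SH} the coefficient of gravity is $\beta=2\alpha$. I treat it as a free parameter and keep all other constants fixed. The slope on the windward side is assumed to satisfy $\beta|\nabla h|<1$.

The density obeys
\begin{equation}
\label{eq:rho}
\dv\vec q-\Cd\Delta\rho=\Gamma,\qquad
\Gamma=\frac{r\rho(\rho_s-\rho)}{|\vec u|},
\end{equation}
where $\rho_s\propto|\vec\tau|-\tau_t$, $r$ is a constant, and $T_s=|\vec u|/(r\rho_s)$ is the saturation time. The diffusion term carries the smoothing sign, which is opposite to the sign printed in \cite{SH}.

\paragraph{The time evolution of the surface:}
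Mass conservation reads $\partial_th=-\dv\vec q$. For a steady dune of velocity $v_d$ it becomes
\begin{equation}
\label{eq:steady}
\dv\vec q=v_d\,\partial_xh .
\end{equation}

\paragraph{The lateral balance:}
Equation~(\ref{eq:u}) gives $\vec v-\vec u=s(\vec e_u+\beta\nabla h)$ with $s=u_s|\vec e_u+\beta\nabla h|^{-1/2}$. Hence
\begin{equation}
\label{eq:par}
\vec v-\beta s\nabla h=(|\vec u|+s)\,\vec e_u .
\end{equation}
Thus $\vec\tau/\tau_0-\mu\nabla h$ is parallel to $\vec q$, where $\mu=\beta s|\vec\tau|/(\tau_0V)$. This yields the exact relation
\begin{equation}
\label{eq:bal}
\tau'_y-\mu p=G\,q_y,\qquad
G=\frac{\tau_x/\tau_0-\mu\,\partial_xh}{q_x}.
\end{equation}

\section{Scaling laws of the edge}
\label{sec:scaling}

\paragraph{Absence of a crease:}
However large the dune, its edge is never perfectly sharp.

\begin{proposition}
\label{prop}
Let $\beta>0$ and consider a steady dune with bounded slopes. Suppose that near a point of the axis on the windward side $\nabla h$, $\vec\tau$ and $\vec q$ are H\"older continuous up to the axis from either side, with $q_x>0$. Then there is no crease at that point.
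\end{proposition}

\noindent{\em Proof.}
The function $\partial_xh$ is even, so it is H\"older continuous across the axis. By (\ref{eq:tau}), $\tau'_y$ is a multiple of a Riesz transform of $\partial_xh$. Such a transform of a bounded function is continuous wherever the function is locally H\"older continuous. Being odd, $\tau'_y$ vanishes on the axis. By (\ref{eq:steady}), $\dv\vec q$ is bounded, so the odd function $q_y$ cannot jump and vanishes there too. Equation~(\ref{eq:bal}) now gives $p(x,0\pm)=0$. \hfill$\square$

\paragraph{The width:}
Consider steady symmetric solutions with $\beta\to0$ in a fixed box. Equations~(\ref{eq:u})--(\ref{eq:steady}) need only hold on a fixed rectangle $R=I\times(-y_0,y_0)$ of the windward side. Assume that, uniformly in $\beta$,
\begin{itemize}
\item[(R1)] $v_d$ is bounded, and $\nabla h$ is bounded in the whole box;
\item[(R2)] on $R$, $\partial_xh$ and $q_x$ are Lipschitz continuous, $\vec\tau$ is equicontinuous, and $q_x$ and $\tau_x$ lie between positive constants.
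\end{itemize}
These assumptions let $p$ change arbitrarily fast across the wind. They do not require small slopes or a saturated flux, and they ask only bounded slopes of the foot, the horns and the bubble.

We magnify the cross sections by a factor $1/\delta\to\infty$,
\begin{equation}
H^\delta(x,Y)=\frac{h(x,\delta Y)-h(x,0)}{\delta},\qquad
P^\delta=\partial_YH^\delta .
\end{equation}
Thus $P^\delta(x,Y)=p(x,\delta Y)$. Pass to a subsequence along which $P^\delta$ converges weak-$*$ in $L^\infty(\mathbb R^2)$ to a function $P$, odd in $Y$. By the Arzel\`a--Ascoli theorem we may also assume that $H^\delta\to H$ locally uniformly on $I\times\mathbb R$, that $\vec\tau$ and $q_x$ converge locally uniformly on $R$, and that $v_d$ converges. Write $\tau(x)$ and $q(x)$ for the limiting stress and flux on the axis, and put
\begin{equation}
\label{eq:eps}
\varepsilon(x)=\beta\te(x),\qquad
\te(x)=\frac{u_s}{A\,V(\tau(x))}\,\frac{\tau(x)}{\tau_0}.
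\end{equation}

\begin{theorem}
\label{thm:edge}
Assume {\rm(R1)} and {\rm(R2)}. Every such limit has the following properties on $I\times\mathbb R$.

{\rm(a)} If $\delta=\beta$, then for $x_1<x_2$
\begin{equation}
\label{eq:law}
P(x_2,Y)=\frac1\pi\int\frac{W\,P(x_1,Y')}{W^2+(Y-Y')^2}\,dY',
\end{equation}
where $W=\int_{x_1}^{x_2}\te\,dx$.

{\rm(b)} If $\delta/\beta\to\infty$, then $P$ does not depend on $x$. If $\delta/\beta\to0$, then $P=0$.

{\rm(c)} In the model without lateral shear stress, $P=0$ whenever $\delta/\sqrt\beta\to0$.
\end{theorem}

Without the lateral stress no edge can thus be narrower than order $\sqrt\beta$. With it the width can be of order $\beta$, and Theorem~\ref{thm:exist} will show that this happens.

The proof needs the limit of the nonlocal stress. Let $|\partial_Y|$ denote multiplication by $|n|$, where $n$ is the wave number conjugate to $Y$. Put $\Theta^\delta=\tau'_y(x,\delta Y)/\delta$.

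\begin{lemma}
\label{lem}
Under {\rm(R1)}, in the sense of distributions,
\[
\partial_Y^2\Theta^\delta\to A\,|\partial_Y|\partial_xP,\qquad
\partial_Y^2\big[(\partial_y\tau'_x)(x,\delta Y)\big]\to0 .
\]
\end{lemma}

\noindent{\em Proof.}
Write $k$ for $k_x$, and let $M_\delta=n^2(n^2+\delta^2k^2)^{-1/2}$. By (\ref{eq:tau}) the two left-hand sides arise from $P^\delta$ through the Fourier multipliers
\[
iAk\,M_\delta\qquad\text{and}\qquad
-\delta\,k^2(A_x+iB\sgn k)\,M_\delta .
\]
We move the multipliers onto a test function $\varphi$. Since $P^\delta$ is bounded and converges weak-$*$, it suffices to show that the inverse transform of
\[
F_\delta=m(k)\,(M_\delta-|n|)\,\hat\varphi
\]
tends to zero in $L^1(\mathbb R^2)$ for $m=k$, $k^2$ and $k|k|$.

By the Cauchy--Schwarz inequality with weight $(1+x^2)(1+Y^2)$, this $L^1$ norm is controlled by the $L^2$ norms of $F_\delta$, $\partial_kF_\delta$, $\partial_nF_\delta$ and $\partial_k\partial_nF_\delta$. Now $M_\delta$ and $|k\partial_kM_\delta|$ are at most $|n|$. The functions $\partial_nM_\delta$ and $k\partial_k\partial_nM_\delta$ are homogeneous of degree zero in $(\delta k,n)$ and uniformly bounded. For $n\ne0$ these four functions tend to $|n|$, $0$, $\sgn n$ and $0$. Dominated convergence completes the proof. \hfill$\square$

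\medskip
\noindent{\em Proof of Theorem~\ref{thm:edge}.}
{\em Step 1: the lateral flux.}
By (\ref{eq:steady}), $\partial_yq_y=v_d\partial_xh-\partial_xq_x$ is bounded. As $q_y$ is odd, $Q^\delta=q_y(x,\delta Y)/\delta$ is locally bounded. One more derivative gives
\begin{equation}
\label{eq:Q}
\partial_Y^2Q^\delta=\delta\,\partial_x\big[(v_dp-\partial_yq_x)(x,\delta Y)\big].
\end{equation}
The bracket is bounded, so every weak limit of $Q^\delta$ is linear in $Y$.

{\em Step 2: the limit equation.}
Equation~(\ref{eq:bal}) reads
\begin{equation}
\label{eq:balY}
\Theta^\delta-\frac{\beta}{\delta}\,\frac{\mu}{\beta}\,P^\delta=G\,Q^\delta .
\end{equation}
At the points $(x,\delta Y)$ the coefficients $\mu/\beta$ and $G$ converge locally uniformly to $u_s\tau/(\tau_0V)$ and $\tau/(\tau_0q)$. Both limits are positive and depend on $x$ only. Hence $\partial_Y^2(GQ^\delta)\to0$. If $\beta/\delta\to\lambda<\infty$, we apply $\partial_Y^2$ to (\ref{eq:balY}) and obtain from Lemma~\ref{lem}
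\begin{equation}
\label{eq:weak}
\iint P\,\big(|\partial_Y|\partial_x\varphi+\lambda\te\,\partial_Y^2\varphi\big)\,dx\,dY=0
\end{equation}
for all test functions on $I\times\mathbb R$. Since $P$ is bounded, this extends to functions $\varphi$ that are $C^1$ and compactly supported in $x$ with values in the Schwartz class.

{\em Step 3: its solution.}
Let $\hat\psi_0$ be smooth with compact support away from $n=0$, and put
\[
\psi(x,\cdot)=\exp\Big(-\lambda|\partial_Y|\int_x^{x_2}\te\,dx'\Big)\psi_0 .
\]
For $\varphi=\chi(x)\psi$, Equation~(\ref{eq:weak}) reduces to
\[
\int\chi'(x)\int P\,|\partial_Y|\psi\,dY\,dx=0 .
\]
The inner integral is continuous in $x$, because $P=\partial_YH$, and is therefore constant. It follows that the Fourier transform of
$P(x_2,\cdot)-e^{-\lambda W|\partial_Y|}P(x_1,\cdot)$
is supported at $n=0$. This difference is a bounded odd polynomial, hence zero. For $\lambda=1$ this is (\ref{eq:law}), since $e^{-W|n|}$ is the transform of the Poisson kernel. For $\lambda=0$ it is the first claim of (b).

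{\em Step 4: the remaining cases.}
If $\delta/\beta\to0$, multiply (\ref{eq:balY}) by $\delta/\beta$ and apply $\partial_Y^2$. The limit is $\partial_Y^2P=0$, so the bounded odd function $P$ vanishes.

If $A=0$, Equation~(\ref{eq:balY}) gives
$(\delta/\beta)Q^\delta=-\mu P^\delta/(\beta G)$.
By (\ref{eq:Q}), $\partial_Y^2$ of the left side is $\delta^2/\beta$ times the $x$ derivative of a bounded function. If $\delta^2/\beta\to0$, we again find $\partial_Y^2P=0$ and $P=0$. \hfill$\square$

\paragraph{The shape:}
Convolution with the Poisson kernel preserves the limits $\mp a$ of $P$ as $Y\to\pm\infty$. The edge therefore keeps its opening angle. The convolution is also injective, so an edge is present either all along $I$ or nowhere on it. It cannot begin on a regular part of the slope and must be inherited from further upwind.

In the original variables, (\ref{eq:law}) has the solutions
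\begin{gather}
\label{eq:arctan}
p=-\frac{2a}{\pi}\arctan\frac{y}{w(x)},\qquad
\frac{dw}{dx}=\varepsilon(x),\\
h=h(x,0)-\frac{2a}{\pi}\Big[y\arctan\frac yw-\frac w2\ln\Big(1+\frac{y^2}{w^2}\Big)\Big].
\end{gather}
The curvature $\partial_yp$ is a Lorentzian of half-width $w$. Every entering profile with limits $\mp a$ approaches this shape once $W$ is large compared with its initial width. To see this, substitute $Y=W\xi$ and $Y'=W\xi'$ in (\ref{eq:law}) and use dominated convergence.

This shape is also extremal. If $|P(x_1,\cdot)|\le a$, then
\begin{equation}
\label{eq:bound}
|P(x_2,Y)|\le\frac{2a}{\pi}\arctan\frac{|Y|}{W},\quad
|\partial_YP(x_2,Y)|\le\frac{2a}{\pi W}.
\end{equation}
The first bound holds because for odd $P$ the integral (\ref{eq:law}) can be folded onto $Y'>0$, with a kernel that is positive for $Y>0$. The second holds because the Poisson kernel has total variation $2/(\pi W)$.

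\paragraph{Exact solutions:}
It remains to show that the nonlinear equations have solutions which satisfy (R1) and (R2) and carry an edge. Take $\Cd=0$, a box of side $2\pi$, and the strip $x\in I$, where $I$ is a compact interval in $(0,2\pi)$. On the strip, (\ref{eq:rho}) and (\ref{eq:steady}) are equivalent to (\ref{eq:steady}) together with $\Gamma=v_d\partial_xh$. The latter is a quadratic equation for $\rho$, and we take the root near $\rho_s$.

Equation~(\ref{eq:u}) has an invertible Jacobian with respect to $\vec u$ on a flat bed. By the implicit function theorem $\vec q$ is then a function of
\[
Z[h]=(\partial_xh,\ \tau'_x,\ \tau'_y,\ \beta\,\partial_yh)
\]
which is analytic near $Z=0$, uniformly for $0<\beta\le1$. Mirror symmetry and (\ref{eq:bal}) give
\begin{equation}
\label{eq:flux}
\frac{\vec q}{q_0}=\big(1+b_1\tau'_x-b_2\partial_xh,\ \tau'_y-\mu_0\partial_yh\big)+\vec N(Z).
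\end{equation}
Here $q_0$ and $\mu_0=\beta u_s/V(\tau_0)$ are the flat bed values, $b_1>0$ is fixed, $b_2$ is bounded, and $\vec N=O(|Z|^2)$. Put $\varepsilon_0=\mu_0/A$, $c=v_d/q_0$ and $A_*=\min(A,b_1A_x)$.

\begin{theorem}
\label{thm:exist}
Let $0\le c<A_*$. There is $a_0>0$ such that for all $0<a<a_0$ and $0<\beta\le1$, Equations~{\rm(\ref{eq:tau})--(\ref{eq:steady})} have a symmetric solution on the strip with
\begin{equation}
\label{eq:exact}
p=-\frac{2a}{\pi}\arctan\frac{\sin y}{\sinh\varepsilon_0x}
+O\big(a|y|^{1/2}+a^2\big).
\end{equation}
The error is uniform in $\beta$, and {\rm(R1)} and {\rm(R2)} hold.
\end{theorem}

\noindent{\em Proof.}
Write $k=(j,n)\in\mathbb Z^2$ and $\|f\|_\sigma=\sum_k(1+|k|)^\sigma|\hat f_k|$. For $\sigma\ge0$ these norms are submultiplicative. The sign $\lesssim$ hides constants independent of $a$ and $\beta$.

{\em Step 1: a uniform inverse.}
By (\ref{eq:flux}) we must solve $\mathcal Lh+\dv\vec N=0$ on the strip, where $\mathcal L$ has the symbol
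\begin{multline*}
\mathcal L(k)=ij\Big(\frac{b_1A_xj^2+An^2}{|k|}-c\Big)\\
+\mu_0n^2+b_2j^2-b_1B\frac{|j|^3}{|k|}.
\end{multline*}
For $j\ne0$ the imaginary part has modulus at least $(A_*-c)|j||k|$. The real part then gives $\beta n^2\lesssim|\mathcal L|+j^2\lesssim|\mathcal L|$. Hence
\[
|k|\,(|j|+\beta|n|)\lesssim|\mathcal L(k)|\qquad(j\ne0).
\]
Choose a smooth periodic $\omega(x)$ of mean one that vanishes on $I$, and let $\langle f\rangle$ be the average over $x$. The function $f-\omega\langle f\rangle$ has no modes with $j=0$ and equals $f$ on the strip. Thus $\mathcal Gf=\mathcal L^{-1}(f-\omega\langle f\rangle)$ satisfies $\mathcal L\mathcal Gf=f$ there. The symbol of $Z$ is $O(|j|+\beta|n|)$, so
\begin{equation}
\label{eq:inv}
\|\mathcal Gf\|_{\sigma+1}\lesssim\|f\|_\sigma,\qquad
\|Z[\mathcal Gf]\|_1\lesssim\|f\|_0 .
\end{equation}

{\em Step 2: the linear edge.}
For $x>0$ let
\[
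\eta=\frac4\pi\sum_{n=1,3,\dots}\frac{e^{-\varepsilon_0nx}\cos ny}{n^2}.
\]
Summing the series shows that $a\,\partial_y\eta$ is the first term of (\ref{eq:exact}). Choose smooth cutoffs $\chi(x)$ and $\chi_1(x)$ supported in $(0,2\pi)$, with $\chi_1=1$ on $I$ and $\chi=1$ near the support of $\chi_1$. Put $h_0=\chi\eta$. Integration by parts in $x$ gives, for some $\nu>0$ and every $m$,
\begin{equation}
\label{eq:h0}
|\hat h_0(j,n)|\lesssim n^{-2}(1+|j|)^{-m}e^{-\nu\beta|n|}.
\end{equation}
The operator with symbol $\mathcal L_0=iAj|n|+\mu_0n^2$ is local in $x$ and annihilates $\eta$. Also $|\mathcal L-\mathcal L_0|\lesssim j^2$. Therefore $f_0=(\mathcal L-\mathcal L_0)h_0$ obeys $\|f_0\|_{1/2}\lesssim1$, and $h_1=h_0-\mathcal Gf_0$ solves $\mathcal Lh_1=0$ on the strip.

We claim that $\|\chi_1Z[h_1]\|_1\lesssim1$. By (\ref{eq:inv}) only $h_0$ needs checking. The symbol of $Z$ equals
\[
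(ij,\ 0,\ Aj\sgn n,\ i\beta n)+O(j^2/|k|).
\]
By (\ref{eq:h0}) the remainder contributes $\lesssim\sum n^{-2}$. The main part is local in $x$, so after multiplication by $\chi_1$ it acts on $\eta$ alone. On $\eta$ each $x$ derivative is a factor $-\varepsilon_0|n|$. The main part thus contributes $\lesssim\beta\sum_ne^{-\nu\beta|n|}\lesssim1$. This proves the claim.

{\em Step 3: the nonlinear correction.}
Seek $h=ah_1+h_2$ with
\[
h_2=-\mathcal G\,\dv\vec N\big(\chi_1Z[ah_1+h_2]\big).
\]
The power series of $\vec N$ gives, for small arguments,
\[
\|\vec N(X)-\vec N(X')\|_1\lesssim(\|X\|_1+\|X'\|_1)\,\|X-X'\|_1 .
\]
Use the norm $\|h_2\|_1+\|Z[h_2]\|_1$ on real functions even in $y$. By (\ref{eq:inv}) and Step 2, the map is a contraction of a ball of radius $O(a^2)$ if $a<a_0$, with $a_0$ independent of $\beta$. Its fixed point solves the equations on the strip, where $\chi_1=1$. Adding a constant makes $h$ positive.

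The norm bounds give (R1) and (R2), and $|\partial_yh_2|\lesssim a^2$. Finally $\partial_y\mathcal Gf_0$ is odd and bounded in $\|\cdot\|_{1/2}$, hence $O(|y|^{1/2})$. This proves (\ref{eq:exact}). \hfill$\square$

\medskip
Letting $\beta$, then $a$, and then the left end of $I$ tend to zero shows that the constants in (\ref{eq:bound}) cannot be lowered.

\paragraph{Numerical values:}
The constants of \cite{SH} give $\beta=0.7$ and $u_s=1.84$\,m\,s$^{-1}$. At $u_*=0.5$\,m\,s$^{-1}$ the effective wind of \cite{SKH},
\[
V=\frac2\kappa\sqrt{u_{*t}^2+\frac{z_1}{z_m}(u_*^2-u_{*t}^2)}
+\frac{u_{*t}}{\kappa}\Big(\ln\frac{z_1}{z_0}-2\Big),
\]
is $3.89$\,m\,s$^{-1}$. (The different bracket in \cite{SH} appears to be a misprint.) Hence $\mu_0=0.33$.

For the wind field \cite{SH} uses a length of $10$\,m and a roughness of $2.5$\,mm. The inner and middle layers of \cite{Hunt} then have heights $0.59$\,m and $3.5$\,m. The ratio of the wind speeds at these heights is $U=0.754$, so $A=2/U^2=3.5$ and
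\begin{equation}
\varepsilon\approx0.09\;\tau/\tau_0 .
\end{equation}
The rounded zone thus opens with a half-angle of about $5^\circ$. Over a slope five dune heights long, $w$ grows by about half a dune height. This is a tenth of the half-width of the dunes in \cite{SH}, consistent with the sharp appearance of their edge.

Theorem~\ref{thm:edge} gives no error bound at $\beta=0.7$. As a rough estimate, the migration term that drops out in (\ref{eq:Q}) has relative size $v_dw/(Aq)$, which is about $0.15$ for $q\approx v_dh$.

\section{The effect of diffusion}
\label{sec:diff}

The proof of Theorem~\ref{thm:edge} never uses (\ref{eq:rho}). If the bed responds to $\vec q=\rho\vec u$, as written in \cite{SH}, diffusion and the saturation length therefore leave the law (\ref{eq:law}) unchanged. They can act only through $\tau(x)$ and through the entering profile.

One may instead let the bed respond to the total flux $\vec J=\vec q-\Cd\nabla\rho$. The steady equations are then
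\begin{equation}
\label{eq:J}
\dv\vec J=\Gamma=v_d\,\partial_xh ,
\end{equation}
and diffusion acts on the edge directly.

\begin{theorem}
\label{thm:diff}
Replace {\rm(\ref{eq:steady})} by {\rm(\ref{eq:J})}, and assume {\rm(R1)} and {\rm(R2)} with $J_x$ in place of $q_x$. Suppose that on $R$ the fields $\vec\tau$ and $\rho$ are uniformly Lipschitz and $2\rho-\rho_s$ is bounded below by a positive constant. Let $\delta=\beta$ and let $\Cd/\beta$ have a finite limit. Then, for $k_y=n/\beta\ne0$, the lateral Fourier transform of $P$ obeys
\begin{equation}
\label{eq:difflaw}
(1-w_D|k_y|)\,\partial_x\hat P=-\varepsilon|k_y|\,\hat P
\end{equation}
in the sense of distributions, where, with limiting values on the axis,
\begin{equation}
\label{eq:wD}
w_D=\frac{\Cd\,T_s\,v_d}{A\,q\,(2\rho/\rho_s-1)}\,\frac{\tau}{\tau_0}.
\end{equation}
\end{theorem}

\noindent{\em Proof.}
Step 1 of the proof of Theorem~\ref{thm:edge} now applies to $J_y$. The coefficient $G$ has the same limit as before, since $q_x-J_x=O(\beta)$. The right side of (\ref{eq:balY}) gains the term $G\,(\Cd/\beta)\,\partial_y\rho$, whose weak limit we need.

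Put $Df=[f(x,\beta Y)-f(x,0)]/\beta$. For bounded $Y$ the directions of $\vec\tau$ and $\vec u$ are $\vec e_x+O(\beta)$. Hence $D|\vec\tau|=D\tau_x+O(\beta)$, and (\ref{eq:par}) gives
\[
|\vec u|=V-u_s-\tfrac12\beta u_s\,\partial_xh+O(\beta^2).
\]
By Lemma~\ref{lem} any weak limit of $\partial_YD\tau_x$ is linear in $Y$. It is also bounded and odd, so it vanishes. Thus $D|\vec\tau|$, $D\rho_s$ and $D|\vec u|$ tend weakly to zero.

Now apply $D$ to $r\rho(\rho_s-\rho)=v_d|\vec u|\,\partial_xh$. In the limit only the terms with $D\rho$ and $D\partial_xh=\partial_xH^\delta$ remain, and
\[
D\rho\rightharpoonup-\frac{v_dT_s}{2\rho/\rho_s-1}\,\partial_xH .
\]
Since $\partial_y\rho=\partial_YD\rho$, the new term in (\ref{eq:balY}) tends to $-AW_D\,\partial_xP$, where $W_D=\lim w_D/\beta$. Applying $\partial_Y^2$ as before yields
\[
|\partial_Y|\big[(1-W_D|\partial_Y|)\,\partial_xP+\te\,|\partial_Y|P\big]=0,
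\]
which is (\ref{eq:difflaw}). \hfill$\square$

\medskip
Modes with $|k_y|<1/w_D$ decay downwind faster than without diffusion, at a rate that diverges at $|k_y|=1/w_D$. Finer modes decay in the upwind direction instead. A comparable reversal of the direction of influence is known for river meanders \cite{Zolezzi}.

To first order in $w_D|k_y|$, diffusion multiplies $\hat P$ by $\exp(-k_y^2\int\varepsilon w_D\,dx)$. The Lorentzian is thus blurred by a Gaussian. Consider dunes of similar shape and length $l$, with $v_d\propto1/l$ as found in \cite{SH}. Then $w_D\propto1/l$, so the width of the blur does not depend on size. The width gained along the slope is $w\propto l$, and
\begin{equation}
w_D/w\propto\Cd T_s/l^2 .
\end{equation}
This makes the second conjecture of \cite{SH} quantitative within the present limit.

For $q\approx v_dh$, $\rho\approx\rho_s$ and $\tau\approx\tau_0$, Equation~(\ref{eq:wD}) gives $w_D\approx\Cd T_s/(Ah)$. With $\Cd=4$\,m$^2$s$^{-1}$ and $T_s=0.17$\,s this is $0.2\,\text{m}^2/h$. The estimate suggests that the smoothing seen in \cite{SH} originates near the foot, where $h$ is small.

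\section{Unsteady dunes and barchanoids}
\label{sec:unsteady}

An isolated barchan with a prescribed influx generally grows or shrinks \cite{Corridors}. The steady state entered Theorem~\ref{thm:edge} only in Step 1. Suppose instead that at a given instant $\partial_th$ is uniformly bounded and Lipschitz on $R$. Then $Q^\delta$ is still locally bounded, and
\[
\partial_Y^2Q^\delta=-\delta\,(\partial_y\partial_th)(x,\delta Y)
-\delta\,\partial_x\big[(\partial_yq_x)(x,\delta Y)\big]
\]
replaces (\ref{eq:Q}). The rest of the proof is unchanged. Theorem~\ref{thm:edge} therefore holds at each such instant on a growing or shrinking dune. It also covers a mirror symmetric row of connected barchans, since the surface outside $R$ enters only through (R1).

\section{Conclusions}
\label{sec:concl}

The windward edge was known as a qualitative feature of simulations and photographs. It has been shown here that it is not a crease. Under (R1) and (R2), and for weak deflection by gravity, its cross sections evolve downwind by the Poisson kernel. This fixes its profile, its rate of widening and a sharp bound on its curvature. The lateral shear stress lowers the smallest possible width from at least order $\sqrt\beta$ to order $\beta$, and exact nonlinear solutions attain the smaller width. Diffusion either leaves the law unchanged or adds the length $w_D$, whose relative importance decreases as $l^{-2}$.

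Two problems remain open. The regularity assumptions were verified for the solutions of Theorem~\ref{thm:exist}, but not for a complete barchan. The angle and the initial width of the edge are set at the foot and were not calculated. The law can be tested without knowing them, because one measured cross section and the stress along the axis predict the edge at every section further downwind.

\end{document}
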